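\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,slashed}
\newcommand{\s}{\slashed}
\newcommand{\eps}{\epsilon}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{Leptoproduction of polarized $J/\psi$ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the order $\alpha_s^2$ corrections to color-octet leptoproduction of polarized $J/\psi$ in the nonrelativistic QCD (NRQCD) factorization formalism. All seven one-loop helicity amplitudes for $\gamma^*g\to c\bar c$ in the ${}^1S_0$ and ${}^3P_J$ color-octet states are obtained in closed form for arbitrary $Q^2$. Adding real emission, we find the next-to-leading order cross sections for longitudinal and transverse $J/\psi$ at small transverse momentum. The corrections are not a common factor. They change the weight of the $P$-wave matrix element relative to the $S$-wave one by as much as $4.7\,\alpha_s/\pi$. The leading-order prediction that the $J/\psi$ is unpolarized at large $Q^2$ does not survive: a term of order $\alpha_s$ remains, and it grows logarithmically with $Q^2$.
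\end{abstract}

\maketitle

\section{Introduction}

The NRQCD factorization formalism of Bodwin, Braaten, and Lepage~\cite{BBL} describes $J/\psi$ production in terms of a few universal matrix elements. Two of them, $\langle{\cal O}_8^\psi(^1S_0)\rangle$ and $\langle{\cal O}_8^\psi(^3P_0)\rangle$, have proved especially hard to determine. Existing fits do not agree even on the sign of the second~\cite{BPT}.

Fleming and Mehen~\cite{FM} proposed measuring both in leptoproduction, where they appear already at $O(\alpha_s)$ through $\gamma^*g\to c\bar c$. They computed the cross section and the $J/\psi$ polarization at this order, and found that the polarization vanishes at large $Q^2$. Their formulas are the basis of current proposals for the Electron-Ion Collider~\cite{BBPT,BPT,CFGHM}. The matrix elements to be tested, however, mostly come from fits at next-to-leading order (NLO).

Parts of the NLO correction are known. The real-emission diagrams have been computed with and without polarization~\cite{FM,YC,KZ,DMMPR}, and the factorization at small transverse momentum has been worked out~\cite{BBMPY,ERT}. Qiu, Wang, and Xing~\cite{QWX} gave numerical NLO results for the unpolarized cross section. Analytic virtual corrections exist for real photons, at one loop~\cite{MMP} and at two loops~\cite{Oz}. The abelian part of the virtual correction is related by crossing to $e^+e^-\to\gamma+\eta_c,\chi_{cJ}$, which was computed by Sang and Chen~\cite{SC}. To our knowledge, the nonabelian helicity amplitudes at $Q^2\neq0$ have not been given, and the polarization in color-octet leptoproduction has not been computed beyond tree level.

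In this paper we supply these amplitudes, Eqs.~(\ref{main})--(\ref{Bi}), and use them to obtain the polarized NLO cross section, Eq.~(\ref{NLO}). The nonabelian part matters most, since its color factor is nine times larger than that of the abelian part. The amplitudes also give the one-loop hard functions needed in transverse-momentum-dependent (TMD) factorization, for any polarization of the photon, gluon, and $J/\psi$.

In Section II we write the cross section in terms of helicity amplitudes. Section III contains the calculation and its checks. Section IV describes the nonperturbative effects that lie outside it. Readers interested in the consequences for experiment can go from Section II to Section V.

\section{The NRQCD Factorization Formalism}

We assume NRQCD factorization and work at leading order in the velocity $v$ in each channel. Let $m$ be the charm quark pole mass, $M=2m$, and
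\begin{equation}
\tau=2w=\frac1\lambda=\frac{Q^2+M^2}{2m^2},\qquad
{\cal S}=\langle{\cal O}_8^\psi(^1S_0)\rangle,\qquad
{\cal P}=\frac{\langle{\cal O}_8^\psi(^3P_0)\rangle}{m^2}.
\end{equation}
A ${}^1S_0$ pair yields an unpolarized $J/\psi$. For a ${}^3P$ pair, spin symmetry implies that the $J/\psi$ inherits the spin $S_z$ of the pair, while $L_z$ is summed incoherently~\cite{BC}.

We quantize along the $\gamma^*p$ axis. Parity lets us fix the gluon helicity, which leaves seven amplitudes:
\begin{center}
\begin{tabular}{l|ccccccc}
 &$h_0$&$h_1$&$h_2$&$h_3$&$h_4$&$h_5$&$h_6$\\ \hline
photon&T&T&T&T&T&L&L\\
$(L_z,S_z)$&${}^1S_0$&$(0,0)$&$(\pm1,\mp1)$&$(\mp1,\pm1)$&$(1,1)$&$(1,0)$&$(0,1)$\\
tree value $h_i^{(0)}$&1&1&1&$1-4\lambda$&$4\lambda$&$4\lambda$&0
\end{tabular}
\end{center}
A factor $Q/M$ has been removed from $h_5$ and $h_6$. The cross sections for longitudinal and transverse $J/\psi$ are
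\begin{equation}\label{cs}
\frac{d\sigma_{L,T}}{dQ^2dy}=\frac{2\pi^2\alpha^2e_c^2\,\alpha_s(\mu)}{mQ^2(Q^2+M^2)^2}\,
\frac{1+(1-y)^2}{y}\;x_0F(x_0)\;\Sigma_{L,T},
\end{equation}
where
\begin{align}
\Sigma_L&=\tfrac13h_0^2\,{\cal S}+\Big[h_1^2+\varepsilon_y\frac{Q^2}{2m^2}h_5^2\Big]{\cal P},\nonumber\\
\Sigma_T&=\tfrac23h_0^2\,{\cal S}+\Big[h_2^2+h_3^2+h_4^2+\varepsilon_y\frac{Q^2}{2m^2}h_6^2\Big]{\cal P}.\label{Sig}
\end{align}
Here $y$ is the inelasticity, $\varepsilon_y=2(1-y)/[1+(1-y)^2]$, and $x_0=(Q^2+M^2)/(y\,s_{ep})$. With $h_i=h_i^{(0)}$ and $F$ equal to the gluon distribution $f_g$, these are the polarized and unpolarized cross sections of Ref.~\cite{FM}, which fix the normalization. We will show that Eq.~(\ref{cs}) keeps its form at NLO when the $J/\psi$ transverse momentum is small.

\section{Leptoproduction Calculation}

\subsection{Kinematics and diagrams}

We set $m=1$. The quark and antiquark have momenta $p_{1,2}=p\pm\kappa$, with $p\cdot\kappa=0$, and we work to first order in $\kappa$. The gluon has momentum $k=wn$, where $n^2=0$ and $n\cdot p=1$. Its polarization $e$ is orthogonal to $k$ and $p$. We write $\nu=\kappa\cdot n$, so that $\tau_1\equiv2p_1\cdot k=\tau(1+\nu)$.

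The photon polarization $a$ is either transverse or, by current conservation, $Q/M$ times $n$. In the second case we set $a=n$. In both cases $k\cdot a=0$.

For a string of Dirac matrices $\Gamma$ between the quark spinors, define $\langle\Gamma\rangle=\frac14{\rm Tr}[\Gamma\Pi]$. The projectors for spin zero, and for spin one with polarization $s$, are
\begin{equation}
\Pi=\gamma_5(1+\s p),\qquad \Pi=\s s(1+\s p)+\kappa\cdot s+\tfrac12[\s\kappa,\s s]\,\s p .
\end{equation}
The amplitude is $\sum_ic_iT_i$. The spin-zero structure $T_0$ is defined by $\langle\s k\s e\s a\rangle=-wT_0$. The spin-one structures are
\begin{align}
T_1&=\nu z_1,& T_2&=(\kappa\cdot s)(e\cdot a),& T_3&=(\kappa\cdot e)(s\cdot a),\nonumber\\
T_4&=(\kappa\cdot a)(s\cdot e)-T_3,& T_5&=(\kappa\cdot e)(s\cdot n),& T_6&=\nu z_6,
\end{align}
with $z_1=(s\cdot n)(e\cdot a)$ and $z_6=s\cdot e$. The structures $T_0,\dots,T_4$ belong to transverse photons, and $T_5,T_6$ to longitudinal ones. Inserting circular polarization vectors gives, up to phases,
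\begin{gather}
h_0=c_0,\quad h_1=c_1-c_2,\quad h_2=-c_2-c_4,\quad h_3=c_2+c_3-c_4,\nonumber\\
h_4=-c_3,\quad h_5=-c_5,\quad h_6=c_6.\label{hc}
\end{gather}

Reversing the quark line leaves the $T_i$ unchanged and flips the sign of the ${}^3S_1$ terms $z_1$ and $z_6$. We therefore compute one diagram of each mirror pair, double it, and drop the terms in $z_1,z_6$ of order $\kappa^0$. The tree amplitude is $-2\langle G\s a\rangle/\tau_1$, with $G=2\kappa\cdot e+\s k\s e$. For spin one and transverse $a$ we have $\langle\s k\s e\s a\rangle=w(z_1+T_4)$, and so
\begin{equation}
c^{(0)}=(1,\,1,\,0,\,-4\lambda,\,-1,\,-4\lambda,\,0).
\end{equation}

At one loop we expand in $\kappa$ before integrating in $D=4-2\eps$ dimensions. This removes the Coulomb singularity, which belongs to the NRQCD matrix element, and leaves the short-distance coefficient~\cite{BS}. External states are four-dimensional. We use the background Feynman gauge~\cite{AGS}, in which the external gluon couples to a virtual gluon of momentum $l$ through
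\begin{equation}
V_{\alpha\beta}=2\,l\cdot e\,g_{\alpha\beta}+2(k_\alpha e_\beta-e_\alpha k_\beta).
\end{equation}
The quark loop with one photon and two gluons vanishes by Furry's theorem. Charm loops on the gluon leg cancel when $\alpha_s$ is the three-flavor coupling. The remaining diagrams give
\begin{equation}
c=c^{(0)}+\frac{\alpha_s}{4\pi}N_\eps\Big[\Big(C_F-\frac{C_A}2\Big)c^A+\frac{C_A}2c^B\Big],\qquad
N_\eps=\Big(\frac{4\pi\mu^2}{m^2}\Big)^\eps\Gamma(1+\eps),
\end{equation}
with loop measure $\int_l=\int d^Dl/[i\pi^{D/2}\Gamma(1+\eps)]$. The quark self-energy, the photon vertex, and the on-shell wave function factor $-(3/\eps+4)c^{(0)}$ have color factor $C_F$, so they enter both $c^A$ and $c^B$. In addition, $c^A$ contains the abelian gluon vertex and box, and $c^B$ contains their nonabelian counterparts.

The results involve the functions
\begin{gather}
L=\ln\tau,\quad L_1=\frac{L}{\tau-1},\quad L_2=\frac{L_1-1}{\tau-1},\quad L_3=\frac{L_2+\frac12}{\tau-1},\nonumber\\
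\theta={\rm arcsinh}\frac QM,\quad \Theta=\frac{\sqrt{Q^2+M^2}}{Q}\,\theta,\quad\Phi=(1-2\lambda)\Theta,\nonumber\\
K=\frac{\pi^2}6-{\rm Li}_2(1-\tau),\quad W=2\theta^2+\frac{\pi^2}2,\quad\Omega=W-K,\nonumber\\
\cJ=\frac1{2\eps^2}-\frac L\eps+L^2+{\rm Li}_2(1-\tau).\label{fns}
\end{gather}

\subsection{Self-energy and vertex diagrams}

Let $r=p_1-k$. In this paragraph $\tau$ stands for $\tau_1=1-r^2$. After the on-shell mass subtraction, the self-energy insertion is $\Sigma_1(\s r-1)+\tau\Sigma_2$, with
\begin{equation}
\Sigma_1=-\frac1\eps-1+L-L_2,\qquad\Sigma_2=-3L_1-L_2 .
\end{equation}
Each gluon vertex has the form $\bar u(p_1)[f_1\s e+f_2\s k\s e+\kappa\cdot e\,(f_3+f_4\s k)]$. The Ward identity gives $f_3=2\Sigma_2$ and $\tau f_4=-2(\Sigma_1+f_1)$. For the abelian vertex, take $\Delta=z^2+\tau x(1-z)$ on $0\le x\le z\le1$. Then
\begin{align}
f_1^A&=\frac1\eps-2-2\!\int\!\Big[\ln\Delta+\frac{(1-z)^2-1-\tau(1-x)(1-z)}\Delta\Big]=\frac1\eps+2\lambda K+L-L_1,\nonumber\\
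f_2^A&=-2\!\int\frac{1-z}\Delta=-2L_1 .
\end{align}
For the nonabelian vertex, take $\Delta=z(z+\tau x)$ on $x,z\ge0$, $x+z\le1$. Then
\begin{align}
f_1^B&=\frac1\eps-1-2\!\int\!\Big[\ln\Delta+\frac{\tau(1-z)}{\Delta^{1+\eps}}\Big]=\frac1\eps+2+L+L_1-2\cJ,\nonumber\\
f_2^B&=-4\!\int\frac z\Delta=-4L_1 .
\end{align}
Using the Dirac equation, the vertex and self-energy diagrams combine into
\begin{equation}
-\frac1{\tau_1}\big\langle[g_1\s k\s e+g_2(2\kappa\cdot e\,\s k-\tau_1\s e)]\s a\big\rangle ,
\end{equation}
where $g_1=f_1+2f_2+\Sigma_1-2\Sigma_2$ and $g_2=f_2-\Sigma_2$. Explicitly,
\begin{align}
g_1^A&=2\lambda K-1+2L+L_1+L_2,&g_2^A&=L_1+L_2,\nonumber\\
g_1^B&=1-2\cJ+2L-L_1+L_2,&g_2^B&=L_2-L_1 .
\end{align}

We now expand in $\nu$ and add the mirror diagrams. With a dot denoting $\tau\,d/d\tau$, the contribution to $c$ is
\begin{equation}\label{leg}
U=(g_1,\;g_1-\dot g_1,\;2g_2,\;-2g_2,\;-g_1,\;0,\;-2\dot g_2).
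\end{equation}
The derivatives follow from $\dot L_1=-L_1-L_2$, $\dot L_2=-2L_2-2L_3$, and $\dot K=L+L_1$.

For the photon vertex, give Feynman parameters $x$ and $x-u$ to the quark and antiquark propagators. Put $\rho=1+u-2x$, $\sigma=1-\rho$, and
\begin{equation}\label{DA}
\Delta=u^2+\tau x(1-u+\rho\nu).
\end{equation}
The integration region is $|u|\le1$, $\max(0,u)\le x\le(1+u)/2$. The diagram equals $-\langle G(\Gamma_1\s a+\Gamma_3)\rangle/\tau_1+\langle\s e(\Gamma_2\s a+\Gamma_4)\rangle$, with
\begin{gather}
\Gamma_1=\frac1\eps-2+2\!\int\!\Big[\frac{2-u^2-\tau(1-x)(1+u-\rho\nu)}\Delta-\ln\Delta\Big],\qquad\Gamma_2=-2\!\int\frac\rho\Delta,\nonumber\\
\Gamma_3=4\!\int\frac{u(1+\sigma)\,p\cdot a-\sigma\rho\,\kappa\cdot a}\Delta,\qquad
\Gamma_4=-4\!\int\frac{(1-x)[(1+u)\,p\cdot a-\rho\,\kappa\cdot a]}\Delta .
\end{gather}

\subsection{Box diagrams}

Let $r_1=p_1-l$, $r_2=r_1-k$, and $r_3=-p_2-l$. The abelian and nonabelian boxes are
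\begin{gather}
\int_l\frac{\langle\gamma^\alpha(\s r_1+1)\s e(\s r_2+1)\s a(\s r_3+1)\gamma_\alpha\rangle}{l^2(r_1^2-1)(r_2^2-1)(r_3^2-1)},\nonumber\\
\int_l\frac{V_{\alpha\beta}\langle\gamma^\alpha(\s r_2+1)\s a(\s r_3+1)\gamma^\beta\rangle}{l^2(l+k)^2(r_2^2-1)(r_3^2-1)} .
\end{gather}
Both are ultraviolet finite. The $O(\eps)$ part of the first numerator vanishes at $l=0$. That of the second is proportional to $l\cdot e$, which vanishes in the soft and collinear limits. Neither can multiply a pole, so the Dirac algebra may be done in four dimensions.

After the shift of $l$, let $N_0$ be the numerator at $l=0$, and let $N_2$ be its quadratic term with $l^\mu l^\nu\to g^{\mu\nu}$. Each box is then a parameter integral of
\begin{equation}\label{box}
N_0E_2-\tfrac12N_2E_1,\qquad E_n=\frac{\Gamma(n+\eps)}{\Gamma(1+\eps)}\,\Delta^{-n-\eps}.
\end{equation}
Below, $\sigma=1-\rho$ as before.

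For the abelian box, give parameters $(\sigma+u)/2-x$, $x$, and $(\sigma-u)/2$ to $r_1$, $r_2$, and $r_3$. The shift is $l\to l+up+\sigma\kappa-xk$, and $\Delta$ is again Eq.~(\ref{DA}). Including the mirror diagram, the measure is $du\,dx\,d\rho$ on $|u|\le1$, $x\ge0$, $0\le\rho\le\min(1+u-2x,\,1-u)$. With $\Xi=\Delta-2u$, the traces are
\begin{align}
N_0={}&\tau(2+u^2+x\Xi)T_0-\tau(2-u^2-x\Xi)z_1-2(2-\rho)(\tau u+\Xi)T_2\nonumber\\
&+4\rho(\Delta-2-\tau x)T_3+[2\rho(\Xi-\tau)+\tau u^2+\Xi(2+2u-\tau x)]T_4\nonumber\\
&-2\rho(4-2u^2+\Xi)T_5-2\Xi(1+u)(T_5-T_6)-2\Xi(1+u-\rho\nu)z_6,\nonumber\\
N_2={}&2\tau(3x-1)(T_0-T_4)+2\tau(1+x)z_1+4\rho(T_2+2T_3+T_4+T_5+T_6)\nonumber\\
&+4(1-3u)(T_5-T_6-T_4)-4(1+u)z_6 .
\end{align}

For the nonabelian box, give parameters $(\sigma\pm u)/2$ to $r_2$ and $r_3$, and $(\rho\pm\chi)/2$ to $l+k$ and $l$. The shift is $l\to l+up+\sigma\kappa-\frac12(1+u+\chi)k$. The measure is $\frac14du\,d\rho\,d\chi$ on $|\chi|\le\rho\le1-|u|$, and
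\begin{equation}
\Delta=u^2+w(1-u^2-\rho-u\chi)+w\nu(u\rho-\sigma\chi).
\end{equation}
This diagram is its own mirror image. With $\Upsilon=2-\Delta-w\rho$, the traces are
\begin{align}
N_0={}&-2\tau(\Delta+w\rho)T_0-\tau^2(\chi+\rho\nu)z_1+4\tau\sigma T_2+(8\tau\rho-4\sigma\Upsilon)T_3+2\tau(2\rho-\Upsilon)T_4\nonumber\\
&+4\tau[(\rho\nu-u)z_6+(1-u^2)(T_5-T_6)+\rho T_5]-4\sigma(2-u^2)T_5,\nonumber\\
N_2={}&-2\tau T_0+2\tau(u+\chi)z_1-8(1+\sigma)T_2+8\sigma T_3+(2\tau+8+8\rho)T_4\nonumber\\
&-8uz_6-16\rho T_5+8(1+\rho)T_6 .
\end{align}
The $\nu$ dependence of $\Delta$ matters only in the $z_1$ and $z_6$ terms, where it feeds $T_1$ and $T_6$. It is expanded using $\partial E_n/\partial\Delta=-E_{n+1}$.

\subsection{Parameter integrals}

All of these integrals reduce to polynomials times $E_n$ on the unit square $0\le u,t\le1$, with one of two denominators,
\begin{equation}
\Delta_{\rm I}=u^2+w(1-u^2)t,\qquad\Delta_{\rm II}=u^2+\tau u(1-u)t .
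\end{equation}
For the photon vertex and the abelian box, first integrate over all of $|u|\le1$, $0\le x\le(1+u)/2$, setting $x=(1+u)t/2$ and allowing $\rho$ up to $1+u-2x$. This gives $\Delta_{\rm I}$, and only even powers of $u$ survive. Then subtract the excess, which lies in $0\le x\le u$. Setting $x=ut$ there gives $\Delta_{\rm II}$.

For the nonabelian box, the integrand $f$ at order $\kappa$ is symmetric under $(u,\chi)\to(-u,-\chi)$, and $\Delta$ is constant along lines of fixed $u$ and $\rho+u\chi$. Integrating along these lines first gives
\begin{equation}
\tfrac14\!\int\! du\,d\rho\,d\chi\,f=\int_0^1\!du\,dt\,\bar t\int_{-1}^1\frac{d\psi}2\big[(1-u^2)f_{\rm I}-2u(1-u)f_{\rm II}\big],\qquad\bar t=1-t .
\end{equation}
In $f_{\rm I}$ we set $\chi=\bar t(\psi-u)$ and $\rho=\bar t(1-u\psi)$. In $f_{\rm II}$ we set $\chi=2ut-u-t+\bar t\psi$ and $\rho=1-ut-u\bar t\psi$.

A Mellin--Barnes representation of $\Delta^{-n-\eps}$ turns the $u$ integral into a beta function. For a rational function $R(j)$, define
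\begin{equation}
[R]_{\rm I}=\int\frac{dj}{2\pi i}\,w^j\,\frac{\Gamma(j)^2\Gamma(1-j)\Gamma(\frac12-j)}{\sqrt\pi}R(j),\qquad
[R]_{\rm II}=\int\frac{dj}{2\pi i}\,\tau^j\frac{\pi^2R(j)}{\sin^2\pi j}.
\end{equation}
The contours have the poles at $j=0,-1,\dots$ on their left and all other poles on their right. Then, with $(j)_n=\Gamma(j+n)/\Gamma(j)$,
\begin{align}
\int du\,dt\,u^{2d}t^iE_n\Big|_{\rm I}&=\lambda\Big[\frac{(j)_{n-1}}{j+i}\,\frac{\sqrt\pi\,(\frac12-j)_{d-n+1}}{\Gamma(\frac32+d-n)}\Big]_{\rm I},\nonumber\\
\int du\,dt\,u^dt^iE_n\Big|_{\rm II}&=\lambda\Big[\frac{(j)_{n-1}}{j+i}\,\frac{(1-j)_{b+1}}{\Gamma(2+b)}\Big]_{\rm II},\qquad b=d-2n\ge-1.\label{MB}
\end{align}
Family I has no poles in $\eps$. The infrared poles come from family II with $b\le-2$. There the contour integral carries a factor $1/\Gamma(2+b-2\eps)=O(\eps)$, and only the residues that cross the contour survive:
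\begin{equation}\label{res}
\int du\,dt\,u^dt^iE_n\Big|_{\rm II}=\sum_{k=0}^{-2-b}\frac{(-1)^k}{k!}\,
\frac{\Gamma(-z)\Gamma(1+z)\Gamma(n+\eps+z)\,\tau^z}{\Gamma(1+\eps)\Gamma(2+b-2\eps)(z+1+i)}\bigg|_{z=1+b+k-2\eps}.
\end{equation}

After partial fractions, every bracket follows from $[jR]=\tau\,d[R]/d\tau$ and
\begin{gather}
[1]_{\rm I}=2\Theta,\qquad[1/j]_{\rm I}=W,\qquad[1]_{\rm II}=L+L_1,\qquad[1/j]_{\rm II}=K,\nonumber\\
\Big[\frac1{j+i}\Big]_{\rm I}=\frac{2\Phi}i-\frac1{i^2}+\frac{2i-1}i\lambda\Big[\frac1{j+i-1}\Big]_{\rm I},\qquad
\Big[\frac1{j+i}\Big]_{\rm II}=\frac Li-\frac1{i^2}+\lambda\Big[\frac1{j+i-1}\Big]_{\rm II},\nonumber\\
\Big[\frac1{j+\frac12}\Big]_{\rm I}=4\Phi-4,\qquad\Big[\frac1{j+\frac32}\Big]_{\rm I}=\frac43(1+4\lambda)\Phi-\frac49-\frac{16}3\lambda .
\end{gather}
The first line is obtained by direct integration. The others solve $(\tau\,d/d\tau+i)[1/(j+i)]=[1]$. The one logarithmic integral, which occurs in $\Gamma_1$, is done by parts and equals $\int\ln\Delta=\lambda\Omega+2\Phi-\frac12(L-L_1+3)$ at $\nu=0$.

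As an example, the $T_0$ term of the nonabelian box is $-\tau^2\!\int\rho E_2-\tau\!\int E_1$. Equations~(\ref{MB}) and~(\ref{res}) give
\begin{align}
\tau\!\int\!E_1&=2\Big[\frac1{j+1}\Big]_{\rm I}-2\Big[\frac1{j+1}\Big]_{\rm II}=4\Phi-2L+2\lambda\Omega,\nonumber\\
\tau^2\!\int\!\rho E_2&=2\cJ+8\Phi-4L-4(1-\lambda)\Omega .
\end{align}

We list the results diagram by diagram. The photon vertices contribute $Hc^{(0)}+V$, where $V_0=V_5=0$ and
\begin{align}
H&=\tfrac1\eps+12\Phi-5L+L_1+(10\lambda-4)\Omega,\nonumber\\
V_1&=5-44(1-4\lambda)\Phi+(18-88\lambda)L+13L_1+L_2+(4-50\lambda+88\lambda^2)\Omega,\nonumber\\
V_2&=32\lambda\Phi-16\lambda L+4L_1-8\lambda(1-2\lambda)\Omega,\nonumber\\
V_3&=V_4=-16\lambda\Phi+8\lambda L-2L_1+2L_2+8\lambda(1-\lambda)\Omega,\nonumber\\
V_6&=64\lambda\Phi-16\lambda\Theta-32\lambda L+10L_1-2L_2-4L_3+32\lambda^2\Omega .
\end{align}
The abelian boxes contribute
\begin{align}
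X_0={}&\tfrac2\eps-4+(2-4\lambda)\Omega,\nonumber\\
X_1={}&\tfrac2\eps-4+20\lambda+(28-224\lambda+480\lambda^2)\Phi-(12-72\lambda+240\lambda^2)L\nonumber\\
&+18L_1+2L_2+2\lambda K-(2-42\lambda+192\lambda^2-240\lambda^3)\Omega,\nonumber\\
X_2={}&-2+4\lambda-(8-96\lambda^2)\Phi+(4-8\lambda-48\lambda^2)L+4L_1-(4\lambda+16\lambda^2-48\lambda^3)\Omega,\nonumber\\
X_3={}&8L_1+8\lambda\big[-\tfrac1\eps+2-(12-32\lambda)\Phi+(4-16\lambda)L+(1-10\lambda+16\lambda^2)\Omega\big],\nonumber\\
X_4={}&-\tfrac2\eps+2+4\lambda+(8-32\lambda+96\lambda^2)\Phi-(4-8\lambda+48\lambda^2)L+8L_1\nonumber\\
&-(2-8\lambda+32\lambda^2-48\lambda^3)\Omega,\nonumber\\
X_5={}&-4\lambda\big[\tfrac2\eps+1+4\Theta-(20-80\lambda)\Phi+(8-40\lambda)L+7L_1+L_2+(2-26\lambda+40\lambda^2)\Omega\big],\nonumber\\
X_6={}&8\lambda\big[-2+4\Theta-(6+48\lambda)\Phi+(7+24\lambda)L+(5\lambda-24\lambda^2)\Omega\big]-44L_1-8L_2 .
\end{align}
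The nonabelian box contributes
\begin{align}
Y_0={}&-2\cJ-12\Phi+6L+(4-6\lambda)\Omega,\nonumber\\
Y_1={}&-2\cJ+\tfrac2\eps+10\lambda+(32-160\lambda+240\lambda^2)\Phi-(14-60\lambda+120\lambda^2)L\nonumber\\
&+12L_1+2L_2+40\lambda(1-3\lambda+3\lambda^2)\Omega,\nonumber\\
Y_2={}&2\lambda-16\lambda(1-3\lambda)\Phi+4\lambda(1-6\lambda)L+4L_1+8\lambda(1-2\lambda+3\lambda^2)\Omega,\nonumber\\
Y_3={}&4\lambda\big[4\cJ+1+(4+40\lambda)\Phi-(3+20\lambda)L+L_1-(6+6\lambda-20\lambda^2)\Omega\big],\nonumber\\
Y_4={}&2\cJ+2\lambda+(12+48\lambda^2)\Phi-(6+4\lambda+24\lambda^2)L+4L_1-(4+2\lambda+8\lambda^2-24\lambda^3)\Omega,\nonumber\\
Y_5={}&-4\lambda\big[-4\cJ+1+4\Theta-(12-32\lambda)\Phi+(6-16\lambda)L+5L_1+L_2+(4-10\lambda+16\lambda^2)\Omega\big],\nonumber\\
Y_6={}&8\lambda\big[-1+4\Theta-(10+24\lambda)\Phi+(7+12\lambda)L-(\lambda+12\lambda^2)\Omega\big]-32L_1-4L_2 .
\end{align}

\subsection{The one-loop amplitudes}

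The sums of the diagrams are
\begin{equation}
c^A=U^A+\big(H-\tfrac3\eps-4\big)c^{(0)}+V+X,\qquad c^B=U^B+\big(H-\tfrac3\eps-4\big)c^{(0)}+V+Y .
\end{equation}
All poles cancel in $c^A$. In $c^B$ they are contained in the term $-(4\cJ+2/\eps)c^{(0)}$, which will be combined with real emission. Removing this term and using Eq.~(\ref{hc}), we obtain our main result:
\begin{equation}\label{main}
h_i=h_i^{(0)}+\frac{\alpha_s}{4\pi}\Big[\Big(C_F-\frac{C_A}2\Big)A_i+\frac{C_A}2B_i\Big],
\end{equation}
with
\begin{align}
A_0={}&-9+12\Phi-3L+2L_1+L_2+2\lambda K-(2-6\lambda)\Omega,\nonumber\\
A_1={}&-4+16\lambda+(4-80\lambda+384\lambda^2)\Phi-(1-8\lambda+192\lambda^2)L+22L_1+5L_2+2L_3\nonumber\\
&+6\lambda K-(2-14\lambda+104\lambda^2-192\lambda^3)\Omega,\nonumber\\
A_2={}&-5-8\lambda+(12+16\lambda-192\lambda^2)\Phi-(3-8\lambda-96\lambda^2)L-14L_1-3L_2\nonumber\\
&+2\lambda K-(2-6\lambda-40\lambda^2+96\lambda^3)\Omega,\nonumber\\
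A_3={}&-9+32\lambda-(4+80\lambda-256\lambda^2)\Phi+(5+24\lambda-128\lambda^2)L+6L_1+L_2\nonumber\\
&+2\lambda K-(2-14\lambda+88\lambda^2-128\lambda^3)\Omega,\nonumber\\
A_4={}&-32\lambda\big[1-(5-8\lambda)\Phi+(2-4\lambda)L+(1-2\lambda)^2\Omega\big],\nonumber\\
A_5={}&4\lambda\big[-3+4\Theta-(8-80\lambda)\Phi+(3-40\lambda)L+8L_1+L_2-(2+16\lambda-40\lambda^2)\Omega\big],\nonumber\\
A_6={}&8\lambda\big[-2+2\Theta+(2-48\lambda)\Phi+(3+24\lambda)L+(9\lambda-24\lambda^2)\Omega\big]-32L_1-4L_2,\label{Ai}
\end{align}
and
\begin{align}
B_0={}&-3+3L+L_2+4\lambda\Omega,\nonumber\\
B_1={}&8\lambda+192\lambda^2\Phi+(3-16\lambda-96\lambda^2)L+16L_1+3L_2+2L_3-32\lambda^2(1-3\lambda)\Omega,\nonumber\\
B_2={}&-3-4\lambda-96\lambda^2\Phi+(3+8\lambda+48\lambda^2)L-8L_1-3L_2+4\lambda(1+4\lambda-12\lambda^2)\Omega,\nonumber\\
B_3={}&-3+20\lambda-16\lambda(1-10\lambda)\Phi+(3-80\lambda^2)L+4L_1+L_2+4\lambda(1-14\lambda+20\lambda^2)\Omega,\nonumber\\
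B_4={}&4\lambda\big[-5+(12-40\lambda)\Phi-(4-20\lambda)L+(18\lambda-20\lambda^2)\Omega\big],\nonumber\\
B_5={}&4\lambda\big[-3+4\Theta+32\lambda\Phi+(1-16\lambda)L+6L_1+L_2+16\lambda^2\Omega\big],\nonumber\\
B_6={}&8\lambda\big[-1+2\Theta-(2+24\lambda)\Phi+(3+12\lambda)L+(3\lambda-12\lambda^2)\Omega\big]-24L_1-4L_2 .\label{Bi}
\end{align}
These are real for all $Q^2\ge0$. The amplitude $h_6$, which vanishes at tree level, is generated at one loop. It does not affect Eq.~(\ref{Sig}) at NLO, but it enters correlations between the lepton plane and the $J/\psi$ decay plane.

\subsection{Real emission}

We restore $m$ and integrate over $P_\perp<p_c\ll m$, where $P_\perp$ is the $J/\psi$ transverse momentum in the $\gamma^*p$ center-of-mass frame. Only soft and initial-state collinear emission survives as $p_c\to0$.

The soft current is the same for all seven amplitudes. The reason, noted for real photons in Ref.~\cite{MMP}, is that the $O(\kappa)$ term in the current multiplies the ${}^3S_1$ Born amplitude. That amplitude vanishes at any $Q^2$. For a gluon of rapidity $\eta$ in the pair rest frame, the squared current is
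\begin{equation}
\frac{C_A}{P_\perp^2}\Big[\frac4{1+e^{-2\eta}}-\frac1{\cosh^2\eta}\Big].
\end{equation}
Let the gluon carry at most a small fraction $\delta$ of the incoming momentum, so that $\eta<\ln(\tau m\delta/P_\perp)$. The bracket then integrates to $4\ln(\tau m\delta/P_\perp)-2$.

Harder emission is collinear. Its spin correlations vanish in the azimuthal integral, leaving the splitting function, and the dependence on $\delta$ cancels. Relative to the Born term, the sum is the convolution kernel
\begin{equation}
\frac{\alpha_s}{4\pi}\frac{(4\pi\mu^2)^\eps}{\Gamma(1-\eps)}\int_0^{p_c^2}\frac{dP_\perp^2}{(P_\perp^2)^{1+\eps}}
\Big\{2C_A\Big[\ln\frac{\tau^2m^2}{P_\perp^2}-1\Big]\delta(1-\xi)+2P_{gg}^+(\xi)\Big\},
\end{equation}
where $P_{gg}^+=2C_A[\xi/(1-\xi)_++(1-\xi)/\xi+\xi(1-\xi)]$. With $\ell=\ln(m^2/p_c^2)$, this equals
\begin{equation}
\frac{\alpha_sN_\eps}{4\pi}\Big\{C_A\Big[\frac2{\eps^2}-\frac{4L-2}\eps-\ell^2-4L\ell+2\ell-\frac{\pi^2}3\Big]\delta(1-\xi)-2\Big(\frac1\eps+\ell\Big)P_{gg}^+\Big\}.
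\end{equation}
The poles proportional to $\delta(1-\xi)$ cancel against the virtual term $-C_A(4\cJ+2/\eps)$. The remaining pole is removed by $\overline{\rm MS}$ renormalization of $f_g$ and $\alpha_s$, whose $\beta_0$ terms cancel each other. For an incoming quark, the kernel is $P_{gq}-\eps C_F\xi$, with $P_{gq}=C_F[1+(1-\xi)^2]/\xi$.

The NLO cross section for $P_\perp<p_c$ is therefore Eq.~(\ref{cs}), with the amplitudes~(\ref{main}) and
\begin{align}
F(x_0)={}&f_g(x_0,\mu)\Big\{1+\frac{\alpha_sC_A}{4\pi}\big[-(\ell+2L)^2+2\ell+4K-\pi^2\big]\Big\}\nonumber\\
&+\frac{\alpha_s}{2\pi}\int_{x_0}^1\frac{d\xi}\xi\Big\{\ln\frac{p_c^2}{\mu^2}\,P_{gg}^+(\xi)f_g\Big(\frac{x_0}\xi,\mu\Big)
+\Big[\ln\frac{p_c^2}{\mu^2}\,P_{gq}(\xi)+C_F\xi\Big]\sum_{q,\bar q}f_q\Big(\frac{x_0}\xi,\mu\Big)\Big\}.\label{NLO}
\end{align}
The neglected $O(\alpha_s^2)$ terms vanish as $p_c\to0$. The logarithms of $p_c$ are those of the TMD analyses~\cite{BBMPY,ERT}. To obtain the NLO cross section at all $P_\perp$, one adds the known tree-level cross sections~\cite{KZ,DMMPR} for $P_\perp>p_c$ and takes $p_c\to0$, as in Ref.~\cite{CG}.

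\subsection{Checks}

Besides the cancellation of the poles, we have made four checks.

First, the photon momentum is $2p-k$, so current conservation requires the amplitude for $a=p$ to be $w/2$ times that for $a=n$. We repeated the calculation with $a=p$. The individual diagrams are different, but their sums reproduce $A_5$, $A_6$, $B_5$, and $B_6$ for all $Q^2$.

Second, the $J_z=0$ amplitudes for ${}^3P_0$, ${}^3P_1$, and ${}^3P_2$ are proportional to $h_1+h_2-h_3$, $h_2+h_3$, and $2h_1-h_2+h_3$. At $Q^2=0$ only $h_4$ contributes to the ${}^3P_2$ rate. Restoring the pole term and factoring out $(4\pi\mu^2/M^2)^\eps\Gamma(1+\eps)$, we find the following finite virtual corrections to the rates, in units of $\alpha_s/\pi$:
\begin{align}
{}^1S_0:&\quad C_F\big(\tfrac{\pi^2}4-5\big)+C_A\big(\tfrac32+\tfrac{\pi^2}{12}\big),\nonumber\\
{}^3P_0:&\quad C_F\big(\tfrac{\pi^2}4-\tfrac73\big)+C_A\big(\tfrac12+\tfrac{\pi^2}{12}\big),\nonumber\\
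{}^3P_2:&\quad-4C_F+C_A\big(\tfrac34+\tfrac12\ln2+\tfrac{\pi^2}3\big).
\end{align}
These agree with the sums of Tables 1--3 of Maltoni, Mangano, and Petrelli~\cite{MMP}. The abelian ${}^3P_1$ amplitude $A_2+A_3$ vanishes at $Q^2=0$, as the Landau--Yang theorem requires.

Third, at large $Q^2$ we have $\Phi\to\frac12(L+\ln2)$ and $\Omega\to L\ln2+\frac12\ln^22+\pi^2/6$. The abelian amplitudes for ${}^1S_0$ and the three ${}^3P_J$ states then reproduce both the logarithms and the constants in Eqs.~(33) and~(57) of Sang and Chen~\cite{SC}, with their $r$ replaced by $M^2/Q^2$.

Fourth, $h_0$ and $(h_2+h_3)/2$ are produced at large $Q^2$ by the same light-cone axial current. At leading order in the number of colors, no collinear gluon connects the quark and antiquark of an octet pair. The two amplitudes must then receive the same correction. Indeed, $B_0$, $B_2$, and $B_3$ all tend to $3L-3$.

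\section{Non-perturbative and Diffractive Contributions}

Equation~(\ref{NLO}) is a statement about short-distance coefficients. It can be used at arbitrarily small $p_c$ as one part of the $P_\perp$-integrated cross section. If $p_c$ is instead an experimental cut comparable to the soft scales of the bound state, the logarithms of $p_c$ must be resummed, and the matrix elements must be replaced by TMD shape functions~\cite{BBMPY,ERT}. The amplitudes~(\ref{main}) are unchanged and give the hard functions. Any nonperturbative difference between the $S$-wave and $P$-wave shape functions would then enter the ratios discussed below.

Other mechanisms also populate this region. They include diffraction~\cite{FM} and soft transitions of the octet pair to a color singlet~\cite{CFH}. We have not calculated these, nor the relativistic corrections. They must be removed by cuts or added separately before comparing with data.

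\section{Results}

The function $F$ is common to both matrix elements and to all polarizations. It cancels in ratios at fixed $Q^2$ and $y$, and with it the dependence on the parton distributions and on $p_c$. Dividing Eq.~(\ref{Sig}) by $h_0^2$, and writing $R={\cal P}/{\cal S}$, we have
\begin{equation}
\Sigma_L\propto\tfrac13+R\,(r_1+\varepsilon_yr_3),\qquad\Sigma_T\propto\tfrac23+R\,r_2,
\end{equation}
where
\begin{equation}
r_1=\frac{h_1^2}{h_0^2},\qquad r_2=\frac{h_2^2+h_3^2+h_4^2}{h_0^2},\qquad r_3=\frac{Q^2}{2m^2}\frac{h_5^2}{h_0^2}.
\end{equation}
We write $r_i=r_i^{(0)}(1+\delta_i\,\alpha_s/\pi)$. Table~\ref{tab} gives values of the closed forms at four points.

\begin{table}[h]
\begin{tabular}{c|cc|cc|cc}
$Q^2/M^2$&$r_1^{(0)}$&$\delta_1$&$r_2^{(0)}$&$\delta_2$&$r_3^{(0)}$&$\delta_3$\\ \hline
0&1&$-0.10$&6&3.12&0&4.66\\
1&1&0.85&2&1.21&2&3.51\\
3&1&1.51&1.5&0.57&1.5&2.77\\
7&1&1.97&1.625&0.44&0.875&2.33
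\end{tabular}
\caption{Weights of the $P$-wave matrix element relative to the $S$-wave one, and their NLO corrections. The entry $\delta_3$ at $Q^2=0$ is a limit.}
\label{tab}
\end{table}

The corrections depend strongly on polarization. At $Q^2=M^2$ and $\alpha_s=0.25$, they raise $r_1$, $r_2$, and $r_3$ by 7\%, 10\%, and 28\%. A leading-order analysis would therefore overestimate $|R|$, by an amount that depends on the observable used. This effect is invisible in the usual estimate of errors by scale variation, because the leading-order ratios contain neither $\alpha_s$ nor a parton distribution.

The decay leptons are distributed as $1+\alpha_\psi\cos^2\vartheta$, with $\alpha_\psi=(\Sigma_T-2\Sigma_L)/(\Sigma_T+2\Sigma_L)$. Through NLO,
\begin{equation}\label{alpha}
\alpha_\psi=\frac{R\,(r_2-2r_1-2\varepsilon_yr_3)}{\frac43+R\,(r_2+2r_1+2\varepsilon_yr_3)} .
\end{equation}
At tree level, $h_1$, $h_2$, and $h_3$ become equal at large $Q^2$, which is why the polarization vanishes in Ref.~\cite{FM}. The equality fails at one loop. From Eqs.~(\ref{Ai}) and~(\ref{Bi}),
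\begin{equation}
A_2+A_3-2A_1\to4L-6,\qquad B_2+B_3-2B_1\to-6 .
\end{equation}
Keeping the leading term at each order in $\alpha_s$, we find for $Q^2\gg M^2$
\begin{equation}\label{asym}
\alpha_\psi\simeq-\frac R{1+3R}\Big[3(1+4\varepsilon_y)\frac{M^2}{Q^2}+\frac{\alpha_s}{4\pi}\Big(12+\ln\frac{Q^2}{2m^2}\Big)\Big].
\end{equation}
The second term is not suppressed by a power of $Q^2$. For positive matrix elements, a $J/\psi$ produced at small $P_\perp$ thus stays longitudinally polarized at large $Q^2$. For $R=0.5$, $\alpha_s=0.2$, and $Q^2=100m^2$, this term contributes about $-0.05$.

The overall normalization in Eq.~(\ref{cs}) remains sensitive to the charm quark mass, which was the dominant error in Ref.~\cite{FM}. Our calculation does not remove this sensitivity. The ratios $r_i$ depend on the mass only through $Q^2/m^2$, so Eq.~(\ref{alpha}) is the better route to $R$.

\section{Conclusion}

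We have computed the one-loop helicity amplitudes for $\gamma^*g\to c\bar c$ in the color-octet ${}^1S_0$ and ${}^3P_J$ states, in closed form and for all $Q^2$. They raise the polarized and unpolarized leptoproduction formulas of Fleming and Mehen to NLO, and they provide the one-loop hard functions for TMD studies of this process.

At small transverse momentum, the NLO polarization is still a function of the single ratio $R$, independent of the parton distributions. The $P$-wave weights that determine $R$ change by tens of percent, and the polarization no longer vanishes at large $Q^2$. These corrections should be included when matrix elements measured in leptoproduction are compared with NLO fits to other processes.

\end{document}
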